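\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\K}{\mathbb{K}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\rd}{\partial}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Sol}{Sol}

\begin{document}

\title{Topological types of quadratic and cubic maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all $n,p,d$ for which the real or complex polynomial maps from $n$-space to $p$-space of degree $\le d$ have only finitely many topological types, which completes the answer to a question of Thom. Quadratic maps of $3$-space to itself have a continuum of types, and cubic maps from $3$-space to the plane have infinitely many. Quadratic maps to the plane have finitely many types in every source dimension.
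\end{abstract}

\maketitle

\section{Introduction}
We study the topological classification of polynomial maps. Let $\K=\R$ or $\C$, and let $P(n,p,d)$ be the space of polynomial maps $\K^n\to\K^p$ of degree $\le d$. In 1962 R.~Thom \cite{Thom} found a family of polynomial maps $\R^3\to\R^3$ of fixed degree whose topological type varies continuously. This raised the question of which spaces $P(n,p,d)$ contain only finitely many types (see the survey \cite{ElHilany}).

Finiteness was proved by T.~Fukuda \cite{Fukuda} for $p=1$. For $n=2$ it is due to K.~Aoki, C.~Sabbah and S.~Koike \cite{Aoki,Sabbah,Koike}. In the other direction, I.~Nakai \cite{Nakai} found infinitely many types when $n,p,d\ge3$, and when $n\ge3$, $p\ge2$, $d\ge4$. For $n\ge3$ this leaves the quadratic maps, and the cubic maps to the plane. To our knowledge only one of these cases has been settled: M.~Farnik \cite{Farnik} classified the quadratic maps $\C^3\to\C^2$ into $47$ topological types, as a first step towards the quadratic maps $\C^3\to\C^3$.

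We settle all the remaining cases (Table \ref{answer}). The elementary cases $n=1$ and $d=1$ are left aside.

\begin{thm}\label{main}
Let $\K=\R$ or $\C$, and $n,d\ge2$. The number of topological types in $P(n,p,d)$ is finite if and only if
$$n=2,\qquad\text{or}\qquad p=1,\qquad\text{or}\qquad p=d=2.$$
\end{thm}

\begin{table}[h]
$$
\begin{array}{c|c|c|c}
 & d=2 & d=3 & d\ge4\\
\hline
p=1 & \text{finite} & \text{finite} & \text{finite}\\
p=2 & \textbf{finite} & \textbf{infinite} & \text{infinite}\\
p\ge3 & \textbf{infinite} & \text{infinite} & \text{infinite}
\end{array}
$$
\caption{Number of topological types for $n\ge3$. The entries in bold are proved here.}
\label{answer}
\end{table}

The infinite cases come from two explicit families (Theorem \ref{infinite}). Put $\bv(z)=(1,z)$, and let $\bw(z)$ be $\bv(z)$ rotated through an angle $\alpha$. The families are
\begin{equation}\label{examples}
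f_\alpha(x,y,z)=\big(x\,\bv(z)+y\,\bw(z),\ xy\big),\qquad
g_\alpha(x,y,z)=x^2\,\bv(z)+y^2\,\bw(z).
\end{equation}
For instance, $f_\alpha$ contracts the $z$-axis and sends the planes $x=0$ and $y=0$ into the same plane. Matching points with equal images gives, in the limit, a projective rotation of the $z$-axis, and its angle is an invariant. The idea of obtaining an invariant from fibres which accumulate on a contracted curve is due to Thom and Nakai.

The larger part of the paper concerns the finiteness of $P(n,2,2)$ (Theorem \ref{finite}). Thom's isotopy lemma does not apply directly, because these maps need not be proper and need not admit a Thom stratification. We diagonalize the pencil of quadratic functions near each degenerate member. This shows that the constraints on a trivialization, including those at infinity, come from finitely many plane curves, which we then move by an explicit vector field.

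The known results and two lemmas on plane curves are collected in \S2. The families (\ref{examples}) are treated in \S3, and quadratic maps to the plane in \S4.

\section{Preliminary}
\subsection{Topological types}
Two maps $f,g:\K^n\to\K^p$ have the same \emph{topological type} if $\psi\circ f=g\circ\phi$ for some homeomorphisms $\phi$ of $\K^n$ and $\psi$ of $\K^p$. We use the following results.

\begin{thm}\label{known}
The spaces $P(n,1,d)$ {\rm(\cite{Fukuda})} and $P(2,p,d)$ {\rm(\cite{Sabbah}} for $\K=\C$, {\rm\cite[Theorem VI]{Koike}} for $\K=\R${\rm)} contain finitely many topological types.
\end{thm}

Theorem \ref{main} is the union of Theorems \ref{known}, \ref{infinite} and \ref{finite}.

The rest of this section is needed only in \S4. We consider $\K$-analytic or meromorphic germs in one variable which depend analytically on $\tau\in I=[0,1]$. A dot denotes $\rd/\rd\tau$, and $\varphi\lesssim\psi$ means $\varphi=O(\psi)$. The zero germ has order $\infty$. If the order of a germ $c(s)$ is independent of $\tau$, then
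\begin{equation}\label{log}
\dot c=O(c),\qquad sc'=O(c).
\end{equation}

\subsection{Envelopes}
Write $t=(u,q)\in\K^2$ and $\lambda_s(t)=q+su$. The envelope of the lines $\lambda_s=c(s)$ is
$$t_c(s)=\big(c'(s),\ c(s)-sc'(s)\big).$$
We measure the distance from $t$ to $t_c(s)$ by
$$E_c(t,s)=|\lambda_s(t)-c(s)|+|s|\,|u-c'(s)|.$$
Put $\sigma=-q/u$, so that $(\sigma,u)$ is a chart of the plane blown up at $0$.

\begin{lem}\label{envelope}
Let $c$ depend on parameters and have constant order $m$, $2\le m<\infty$. Then $t_c$ is the graph $u=g_c(\sigma)$ of an analytic germ of order $m-1$. If $\sigma_c$ is the value of $\sigma$ at $t_c(s)$ and $D$ is a derivative with respect to the parameters, then
\begin{equation}\label{dual}
Dc(s)=(s-\sigma_c)\,(Dg_c)(\sigma_c).
\end{equation}
\end{lem}

\begin{proof}
The function $\sigma_c=s-c/c'=(1-1/m)s+O(s^2)$ is invertible, which gives $g_c$. We have $c=(s-\sigma_c)g_c(\sigma_c)$ and $c'=g_c(\sigma_c)$. Differentiating the first identity in $s$ shows that $\sigma\mapsto(s-\sigma)g_c(\sigma)$ is stationary at $\sigma_c$. Now apply $D$ to it.
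\end{proof}

\subsection{Interpolation}
Let $g_\nu(\sigma)$ be finitely many distinct analytic germs vanishing at $0$, whose differences have orders independent of $\tau$. We call them \emph{nodes}. For small $\sigma$ put
\begin{equation}\label{Psi}
\Psi(\sigma,u,\tau)=\frac{\sum m_\nu\,\dot g_\nu}{\sum m_\nu},\qquad m_\nu=|u-g_\nu|^{-2}.
\end{equation}
This kind of interpolation goes back to H.~Whitney \cite{Whitney}. After clearing denominators, $\Psi$ is smooth for $(\sigma,u)\ne(0,0)$.

\begin{lem}\label{interp}
\begin{enumerate}
\item $\Psi-\dot g_\nu=O(u-g_\nu)$ for each $\nu$, and $\Psi$ is uniformly Lipschitz in $u$.
\item For each node $g_*$ and integer $k\ge1$ there is a smooth function $\omega(\zeta,\tau)$ such that, for bounded $\zeta$,
$$\Psi(\sigma,g_*+\sigma^k\zeta,\tau)=\dot g_*+\sigma^k\big(\omega(\zeta,\tau)+O(\sigma)\big).$$
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $g_\kappa$ be the node nearest to $u$, at distance $r$. By (\ref{log}), $|\dot g_\nu-\dot g_\kappa|\lesssim|u-g_\nu|$. Since $\sum m_\nu\ge r^{-2}$, we get $\sum m_\nu|\dot g_\nu-\dot g_\kappa|\lesssim r\sum m_\nu$. This proves the first claim. The second follows from $d\Psi=\sum(\dot g_\nu-\Psi)\,dm_\nu/\sum m_\nu$ and $|dm_\nu|\le2m_\nu/r$, where $d$ is taken in $u$.

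(2) Put $\zeta_\nu=(g_\nu-g_*)/\sigma^k$. The left side is $\dot g_*+\sigma^kW$, where $W$ is the mean of the $\dot\zeta_\nu$ with weights $|\zeta-\zeta_\nu|^{-2}$. Let $\omega$ be the same mean at $\sigma=0$, taken over the $\zeta_\nu$ without a pole. Two of the values $\zeta_\nu(0)$ agree for all $\tau$ or for none, so $\omega$ is smooth.

Let $\zeta_\kappa(0)$ be the value nearest to $\zeta$, at distance $r$. As in (1), both $W$ and $\omega$ equal $\dot\zeta_\kappa(0)+O(r+|\sigma|)$. So we may assume that $|\sigma|/r$ is small. Subtract $\dot\zeta_\kappa(0)$ from all the $\dot\zeta_\nu$. A term without a pole then contributes $O(r)$ to $\omega$. On passing from $0$ to $\sigma$, its normalized weight changes by a factor $1+O(\sigma/r)$ and its value changes by $O(\sigma)$. A term with a pole contributes $O(|\dot\zeta_\nu|/|\zeta_\nu|^2+|\zeta_\nu|^{-2})=O(\sigma)$ to $W$. Hence $W-\omega=O(\sigma)$.
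\end{proof}

\section{Families with infinitely many types}
Let $0<\alpha<\pi/2$ and $n\ge3$. We regard the maps (\ref{examples}) as maps on $\K^n$ which are independent of the last $n-3$ variables. For $p>3$ we append zero components to $f_\alpha$.

\begin{thm}\label{infinite}
\begin{enumerate}
\item For $p\ge3$, the maps $f_\alpha\in P(n,p,2)$ with $\alpha/\pi$ irrational have pairwise distinct topological types.
\item For $\K=\C$, the same holds for the maps $g_\alpha\in P(n,2,3)$. For $\K=\R$, the integer $\lceil\pi/\alpha\rceil$ is a topological invariant of $g_\alpha$.
\end{enumerate}
\end{thm}

\begin{rem}
For real cubic maps to the plane we thus obtain infinitely many types, but we do not decide whether there is a continuum.
\end{rem}

Explicitly, $\bw(z)=(\cos\alpha-z\sin\alpha,\ \sin\alpha+z\cos\alpha)$. It is parallel to $\bv(z')$ exactly when $z'=\varphi_\alpha(z)$, where $\varphi_\alpha$ is the M\"obius transformation $\tan\theta\mapsto\tan(\theta+\alpha)$. Put
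$$D(z)=\det(\bv,\bw)=(1+z^2)\sin\alpha.$$
For $z\ne\pm i$, the equation $X\bv+Y\bw=t$ has the solution
\begin{equation}\label{cramer}
X=\ell_1(z)/D(z),\quad Y=\ell_2(z)/D(z),\qquad \ell_1=\det(t,\bw),\quad \ell_2=\det(\bv,t).
\end{equation}
For $t\ne0$, both $\ell_1$ and $\ell_2$ are nonzero polynomials of degree $\le1$.

Let $Z=\{x=y=0\}\subset\K^n$ and $Z^\circ=Z\cap\{z\ne\pm i\}$. Let $R_\alpha$ be the relation on $Z$ given by $z'\in\{z,\varphi_\alpha(z),\varphi_\alpha^{-1}(z)\}$.

\begin{lem}\label{rotation}
Let $\alpha,\beta\in(0,\pi/2)$ be irrational multiples of $\pi$. If a homeomorphism of $Z$, or of $Z^\circ$, carries $R_\alpha$ to $R_\beta$, then $\alpha=\beta$.
\end{lem}

\begin{proof}
The slice $\{z=\mathrm{const}\}$ through a point is a connected component of the set of points related to it. So the homeomorphism induces a homeomorphism in the variable $z$, which extends across the punctures to a homeomorphism $h$ of $\K P^1$. By continuity, $h\varphi_\alpha h^{-1}(z)\in\{\varphi_\beta(z),\varphi_\beta^{-1}(z)\}$ for every $z$. These two values differ on the connected set $\K P^1\setminus\{\pm i\}$. Hence $h$ conjugates $\varphi_\alpha$ to $\varphi_\beta$ or to $\varphi_\beta^{-1}$. The closure of a non-constant orbit is a circle, and comparison of rotation numbers gives $\alpha\equiv\pm\beta \pmod\pi$.
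\end{proof}

Call a set or a relation \emph{intrinsic} if it is defined topologically from the partition of $\K^n$ into fibres. Any topological equivalence preserves such objects.

\begin{proof}[Proof of {\rm(1)} in Theorem \ref{infinite}]
First consider the fibre over $(t,t_3)$ in $\K^3$. Its points with $z\ne\pm i$ are given by (\ref{cramer}) and $\ell_1\ell_2=t_3D^2$. This equation is nontrivial unless $(t,t_3)=0$. At $z=\pm i$, the equation $x\bv+y\bw=t$ defines at most a line. Its direction satisfies $xy\ne0$, so it has at most two points with $xy=t_3$, and only the origin if $(t,t_3)=0$. Thus in $\K^n$ the zero fibre is $Z$, and every other fibre is a finite set times $\K^{n-3}$. In particular $Z$ is intrinsic.

Let $\Omega$ be the set of $a\notin Z$ for which there are $a_k\to a$ and components $C_k$ of the fibres through $a_k$, such that $C_k$ eventually misses every compact set. It is intrinsic, and we claim that
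$$\Omega=\{xy=0\}\setminus Z.$$
Suppose that $(x_k,y_k,z_k)\to\infty$ and that the images converge. If a subsequence of $z_k$ converged, a limiting direction of $(x_k,y_k)$ would satisfy $xy=0$ and $x\bv+y\bw=0$, which is impossible. So $z_k\to\infty$, and $x_k,y_k\to0$ by (\ref{cramer}). Hence $xy=0$ on $\Omega$.

Conversely, let $a\in\{xy=0\}\setminus Z$, with image $(t,0)$. The Jacobian in $(x,y,z)$ is $\pm y^2$ on $x=0$ and $\pm x^2$ on $y=0$, so the map to $\K^3$ is open near $a$. Let $z_k\to\infty$ and solve $x_k\bv(z_k)+y_k\bw(z_k)=t$. The images $(t,x_ky_k)$ tend to $(t,0)$, so they are also images of points $a_k\to a$. This proves the claim.

In the variables $(x,y,z)$, the map is $(x\bv(z),0)$ on one plane of $\Omega$ and $(y\bw(z),0)$ on the other, and it is injective on each. Hence $R_\alpha$ consists of the pairs in $Z$ which are limits of pairs of points of $\Omega$ lying in a common fibre. So $R_\alpha$ is intrinsic, and Lemma \ref{rotation} applies.
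\end{proof}

\begin{proof}[Proof of {\rm(2)} in Theorem \ref{infinite}]
Let $\Phi_k=g_\alpha^{-1}(t_k)$ be a sequence of fibres. Its \emph{number of sheets} at $a$ is the supremum of those $r$ for which there are a neighbourhood $U$ of $a$ and $r$ sequences tending to $a$, whose $k$-th terms lie in distinct components of $\Phi_k\cap U$ for large $k$.

At a point outside $Z$, say with $x\ne0$, there is at most one sheet. Indeed, $g_\alpha$ is a submersion there unless $z=\pm i$ and $y\ne0$. In that case $x$ can be eliminated, and the fibres are given by $y^2D(z)-\ell_2(z)=0$. This holomorphic function of $(y,z)$ has nondegenerate Hessian, so the nearby fibres are connected in a small ball.

Now let $a\in Z^\circ$ have coordinate $z_0$. Suppose $t_k\ne0$, $t_k\to0$ and $t_k/|t_k|\to t$. Near $a$ the fibres are
$$x^2=\ell_1(z)/D(z),\qquad y^2=\ell_2(z)/D(z).$$
If $t$ is parallel to neither $\bv(z_0)$ nor $\bw(z_0)$, there are four sheets or none; there are four for $t=\bv(z_0)+\bw(z_0)$, after normalization. Otherwise exactly one of $\ell_1,\ell_2$ has a simple zero tending to $z_0$. Then there are two sheets, except that there are none when $\K=\R$ and $t$ is a negative multiple of $\bv(z_0)$ or $\bw(z_0)$. The constant sequence $t_k=0$ has one sheet at $a$.

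Therefore $Z$ is the closure of the set of points where four sheets occur. Its subset $Z^\circ$ consists of the points near which $Z$ is the whole fibre, because $x^2\bv+y^2\bw=0$ defines two lines when $z=\pm i$. So $Z^\circ$ is intrinsic. Relate two points of $Z^\circ$ if some sequence of fibres, together with all its subsequences, has exactly two sheets at both. This relation is intrinsic.

For $\K=\C$ the relation is $R_\alpha$, and Lemma \ref{rotation} applies. For $\K=\R$, write $z=\tan\theta$ with $|\theta|<\pi/2$. The relation is $\theta'-\theta\in\{0,\pm\alpha\}$. The largest number of components of a class of the equivalence relation it generates is $\lceil\pi/\alpha\rceil$.
\end{proof}

\section{Quadratic maps to the plane}

\begin{thm}\label{finite}
For $\K=\R$ or $\C$ and every $n$, the space $P(n,2,2)$ contains finitely many topological types.
\end{thm}

\subsection{Generic families}\label{generic}
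Consider a Nash family of quadratic maps $f$ over a connected real Nash manifold $T$. By \emph{shrinking} $T$ we mean deleting a nowhere dense semialgebraic subset and treating separately the finitely many components which remain. By induction on the dimension of semialgebraic subsets of $P(n,2,2)$, it suffices to show that the type is locally constant after shrinking.

We may assume that $df$ has a zero either for no member of the family or for all. In the first case put $X=\K^n$ and $\rho=1+|x|$. In the second case, translations make $f$ homogeneous quadratic. Then $\{df=0\}$ is a linear space along which $f$ is constant, and we divide it out. We put $X=\K^n\setminus\{0\}$ and $\rho=|x|$, and take the coordinates $y$ below to be linear. In both cases $df\ne0$ on $X$.

For a covector $\lambda$ on $\K^2$ put $F_\lambda=\lambda\circ f$, and write $dF_\lambda=A_\lambda x+a_\lambda$. Let $\Lambda_0\subset\K P^1$ be the finite set where the rank of $A_\lambda$ or of $(A_\lambda|a_\lambda)$ drops. Outside $\Lambda_0$, either $F_\lambda$ never has a critical point, or it always has a unique critical value $c(\lambda)$. In the latter case $c$ is rational. Let $\Gamma$ be the closure of the envelope of the lines $\lambda=c(\lambda)$; it is a single point if $c$ is linear. In the former case put $\Gamma=\emptyset$.

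Linear coordinates $(u,q)$ are \emph{adapted} to $\lambda_0$ if $\lambda_0=dq$. We then write $F_s=\lambda_s\circ f$, so that $u\circ f=\rd_sF_s$. After shrinking, $\Lambda_0$ consists of disjoint Nash sections over $T$, and we choose adapted coordinates along each. A quadratic form over a discrete valuation ring containing $1/2$ is diagonalizable. We apply this to the rational functions of $s$ regular at $0$, over the field of fractions of $\K$-valued Nash functions on $T$. After shrinking and completing squares where possible, we get affine coordinates $y=y(x,s)$ on $\K^n$, for small $s$, with
\begin{equation}\label{diag}
F_s=c_\emptyset(s)+\sum_i\big(e_i(s)y_i^2+2b_i(s)y_i\big),\qquad b_i=0\ \text{ or }\ \ord b_i<\ord e_i\le\infty.
\end{equation}
The \emph{marks} of $\lambda_0$ are the finitely many meromorphic germs
$$c_J=c_\emptyset-\sum_{i\in J}b_i^2/e_i,\qquad J\subset\{i: e_i\ne0\}.$$
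The critical value $c$, if it exists, is the mark with the largest $J$.

Let $\Delta$ be the union of $\Gamma$ and the lines $q=c_J(0)$, for all $\lambda_0\in\Lambda_0$ and all marks without a pole. Let $B\subset\Delta$ be the finite set consisting of the points $t_{c_J}(0)$ for these marks, the singular points of $\Delta$, and the points $t_c(s)\in\Gamma$ with $c''(s)=0$.

If $\Gamma$ is a curve, let $\Lambda$ be the union of $\Lambda_0$ and the finitely many $\lambda$ whose point on $\Gamma$ lies in $B$. Otherwise let $\Lambda=\Lambda_0$. We choose (\ref{diag}) also at the points of $\Lambda\setminus\Lambda_0$, where the only mark is $c$. If adapted coordinates are centred at $t_0\in B$, then $\lambda_s(t_0)$ is subtracted from every mark. Shrinking again, we arrange the following.
\begin{itemize}
\item $\Lambda$ and $B$ consist of disjoint Nash sections, and $\Delta\setminus B$ is a smooth family of curves.
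\item $\Delta$ is transverse to all spheres $|t|=r\ge r_0$, with $r_0$ locally bounded on $T$.
\item The $e_i$, the $b_i$ and the marks, whether centred at a point of $B$ or not, have constant orders.
\item For each $t_0\in B$ and $\lambda_0\in\Lambda$, the differences of the germs $g_{c_J}$ have constant orders. Here $c_J$ runs over the centred marks with $2\le\ord c_J<\infty$.
\end{itemize}

Now restrict the family to an analytic arc $\tau\in I$ in $T$. We shall construct vector fields $\rd_\tau+\xi$ on $\K^2\times I$ and $\rd_\tau+v$ on $X\times I$ with global continuous flows and with
\begin{equation}\label{lift}
df(v)=h,\qquad h:=\xi\circ f-\dot f.
\end{equation}
This equation is invariant under coordinate changes depending on $\tau$. We put
$$\Xi(t,s)=\lambda_s(\xi(t)),\qquad H_s=\lambda_s(h)=\Xi(f,s)-\dot F_s,\qquad N=|dF_s|.$$

\subsection{The vector field on the target}
Let $t_0\in B$ and $\lambda_0\in\Lambda$, and use adapted coordinates centred at $t_0$. Form $\Psi$ by (\ref{Psi}), taking as nodes $0$ and the germs $g_{c_J}$ above. For small $\sigma$, consider the radial field $\Psi\cdot(1,-\sigma)=(\Psi/u)\,t$. Glue these fields, for all $\lambda_0\in\Lambda$, and the field $\dot t_0$ by a partition of unity on the directions at $t_0$, leaving each unchanged near its own $\sigma=0$. In any linear coordinates centred at $t_0$, the result has the form
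\begin{equation}\label{xi}
\xi=M([t],\tau)\,t+\beta(t,\tau)\,t,
\end{equation}
where $M$ is a smooth matrix function on $\K P^1\times I$ and $\beta$ is a bounded scalar. Hence $\xi=O(t)$. In the coordinates adapted to $\lambda_0$ we also have $\xi_q=O(q)$, since $\xi$ is radial near $\sigma=0$ and $|t|\lesssim|q|$ elsewhere.

Near $t_0$, each branch of $\Delta$ is a line $\sigma=0$ or the graph of a node. So $\rd_\tau+\xi$ is tangent to the family $\Delta$ there. Extend it to $\K^2\times I$, so that it is smooth and tangent to $\Delta$ off $B$, and tangent to all large spheres. It has a global flow of homeomorphisms which preserves $B$.

\begin{lem}\label{tangent}
In {\rm(1)} and {\rm(2)}, let $t_0\in B$ and $\lambda_0\in\Lambda$, use centred adapted coordinates, and let $(t,s)$ be small.
\begin{enumerate}
\item If $c$ is a mark or $0$, then $\Xi-\dot c=O(E_c)$.
\item Let $c$ be a mark of order $\ge2$ and let $2\le j<\infty$. Suppose that $c_\gamma=c+\gamma s^j$ has order $\le j$ at $(\gamma_0,\tau_0)$. Then near $(\gamma_0,\tau_0)$ there is a smooth function $\eta(\gamma,\tau)$ with
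$$\Xi-\dot c=\eta s^j+O(E_{c_\gamma}+|s|^{j+1}).$$
\item Let $\lambda_0\notin\Lambda$, let $c$ be the critical value, and put $A=\lambda_s(t)-c$, $P=u-c'$. For $(t,s)$ near $(t_c(0),0)$ there is a smooth function $\theta(s,\tau)$ with
$$\Xi-\dot c=\theta P+O(|A|+|P|^2).$$
\end{enumerate}
\end{lem}

\begin{proof}[Proof of {\rm(1)} and {\rm(2)}]
Let $C=c$ in (1) and $C=c_\gamma$ in (2). Its order $m$ is constant for the parameters considered. Put $E=E_C$ and fix a small $\varepsilon>0$.

Suppose $E\ge\varepsilon|C(s)|$. By (\ref{log}), $C$, $sC'$ and $\dot c$ are $O(E)$, and so is $s^j$ in (2). Then $su$ and $q$ are $O(E)$. Since $|\Xi|\lesssim|q|+|s||t|$, the claims follow.

Suppose $E<\varepsilon|C(s)|$. As $t$ is small, this forces $2\le m<\infty$. From $\sigma=s-\lambda_s(t)/u$ we get
\begin{equation}\label{close}
\sigma-\sigma_C(s)=O(E/|s|^{m-1}),\qquad u-g_C(\sigma)=O(E/|s|).
\end{equation}
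In particular $\sigma=O(s)$, so $\Xi=(s-\sigma)\Psi(\sigma,u)$.

In (1) we have $\Psi(\sigma,g_C)=Dg_C$ with $D=\rd_\tau$. In (2), formula (\ref{dual}) shows that $\rd_\gamma g_C$ is $\sigma^{j-1}$ times a unit. Moreover $g_C=g_*+\sigma^{j-1}\zeta(\sigma,\gamma,\tau)$ with $\zeta$ analytic, where the node $g_*$ is $g_c$ if $\ord c<j$ and $0$ otherwise. By Lemma \ref{interp}(2),
$$\Psi(\sigma,g_C)=\dot g_C+\sigma^{j-1}\big(\omega(\zeta,\tau)-\dot\zeta+O(\sigma)\big)=Dg_C+O(\sigma^j),$$
where $D=\rd_\tau+\eta\rd_\gamma$ for a smooth function $\eta(\gamma,\tau)$.

By (\ref{close}) and Lemma \ref{interp}(1), $\Xi=(s-\sigma)(Dg_C)(\sigma)$ up to the allowed error. The germ $Dg_C$ has order $\ge m-1$, so replacing $\sigma$ by $\sigma_C(s)$ costs $O(E)$. By (\ref{dual}) the result is $DC$, as required.
\end{proof}

\begin{proof}[Proof of {\rm(3)}]
If $c$ is linear, centre the coordinates at the point $\Gamma$. Then $c=0$ and $t=P\cdot(1,-s)+A\cdot(0,1)$. The claim follows from (\ref{xi}), because $\lambda_s(\beta t)=\beta A$ and $t\mapsto M([t],\tau)t$ is Lipschitz.

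Otherwise $c''\ne0$, and $\xi$ is smooth near $t_c(0)$. Tangency to $\Gamma$ means $\Xi(t_c(s),s)=\dot c(s)$. Choose $s_1$ with $c'(s_1)=u$. Then $s_1-s=P/c''+O(P^2)$ and $t-t_c(s_1)=O(|A|+|P|^2)$. Up to this error, $\Xi(t,s)=\dot c(s_1)+(s-s_1)\xi_u$. So we can take $\theta=\big(\dot c'-\xi_u(t_c(s))\big)/c''$.
\end{proof}

\subsection{The estimate at infinity}
The next statement is a condition of Malgrange type for the equation (\ref{lift}).

\begin{prop}\label{growth}
Over any compact subset of the target, $|\lambda(h)|\lesssim\rho\,|dF_\lambda|$ for all covectors $\lambda$.
\end{prop}

\begin{proof}
By compactness it suffices to prove $H_s=O(\rho N)$ for $(f(x),[\lambda],\tau)$ near a given $(t_0,\lambda_0,\tau_0)$.

Suppose first that $\lambda_0\in\Lambda_0$, or that $\lambda_0\in\Lambda$ and $t_0\in B$. By continuity we may take $s\ne0$. Given $(x,s,\tau)$, let $J$ be the set of $i$ in (\ref{diag}) with $e_i\ne0$ and $|e_iy_i|\ge|b_i|/2$. For $i\in J$ we have $|b_i/e_i|\le2|y_i|$, and the $i$-th term is $e_i(y_i+b_i/e_i)^2-b_i^2/e_i$. For $i\notin J$, both $e_iy_i$ and $b_i$ are $O(N)$. Hence $F_s-c_J=O(\rho N)$.

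By (\ref{log}), the same bound holds for the derivatives $\rd_\tau$ and $s\rd_s$ of $F_s-c_J$ at fixed $y$ and $J$. Differentiating at fixed $x$ instead adds $O(\rho N)$. Thus
$$E_{c_J}(f(x),s)+|\dot F_s-\dot c_J|\lesssim\rho N.$$
It remains to see that $\Xi-\dot c_J=O(E_{c_J})$. For $t_0\in B$ this is Lemma \ref{tangent}(1). Let $t_0\notin B$. If $c_J$ has a pole or $q(t_0)\ne c_J(0)$, then $E_{c_J}\gtrsim1+|c_J|$ and we are done. Otherwise $u(t_0)\ne c_J'(0)$, because $t_{c_J}(0)\in B$. So $E_{c_J}\gtrsim|s|+|q-c_J(0)|$. The estimate then follows from the tangency of the smooth field $\rd_\tau+\xi$ to the moving line $q=c_J(0)$.

In all other cases $\lambda_0\notin\Lambda_0$. There are then affine coordinates $(y',y'')$, analytic in $(s,\tau)$, in which
\begin{equation}\label{split}
F_s=c(s)+Q(y')+\ell_s(y'').
\end{equation}
Here $Q$ is a fixed nondegenerate diagonal form, and the linear form $\ell_s$ is either never zero or always zero. If it is never zero, then $\rho\ge1$ and $N\gtrsim1$, and $\Xi$ and $\dot F_s$ are $O(\rho N)$. If $\ell_s=0$, then at $t=f(x)$
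\begin{equation}\label{AP}
A=Q(y'),\qquad P=dQ(\rd_sy'),\qquad \dot F_s-\dot c=dQ(\dot y'),
\end{equation}
and all three are $O(\rho N)$. Finally $\Xi-\dot c=O(|A|+|P|)$. This is trivial if $t_c(0)\ne t_0$. If $t_c(0)=t_0$, then $\lambda_0\notin\Lambda$ and Lemma \ref{tangent}(3) applies.
\end{proof}

For $a=(x,\tau)$, let $\Sol(a)$ be the affine space of solutions of (\ref{lift}) at $a$. By duality, Proposition \ref{growth} says that $\Sol(a)\ne\emptyset$ and
\begin{equation}\label{size}
\dist(0,\Sol(a))\lesssim\rho .
\end{equation}

\subsection{Local solutions}
Let $a$ be a critical point. Since $df\ne0$, there is a unique $\lambda_0\in\K P^1$ with $dF_{\lambda_0}(a)=0$. We claim that there are local coordinates $(y',\gamma,y'')$, depending analytically on $(s,\tau)$, with $y'(a)=0$ at $s=0$ and
\begin{equation}\label{model}
F_s=c(s)+\sum e_i(s)\,y_i'^{\,2}+s^j\gamma,\qquad \ord e_i<j,\quad 1\le j\le\infty.
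\end{equation}
For $j=\infty$ the coordinate $\gamma$ is absent.

If $\lambda_0\notin\Lambda$, this is (\ref{split}), with $j=\infty$. If $\lambda_0\in\Lambda$, let $y^0$ be the coordinates of $a$ in (\ref{diag}) at $s=0$, and let $j$ be the order of the vector $(e_iy_i^0+b_i)_i$. The variables with $\ord e_i<j$ have $b_i=0$ and $y_i^0=0$; they form $y'$. The sum of the other terms is $s^j\gamma$ with $d\gamma\ne0$ at $a$, or is zero if $j=\infty$. Here $c$ is the mark $c_\emptyset$.

We call $j$ the \emph{level} of $a$. For $\lambda_0\in\Lambda$, a nearby critical point with the same $\lambda_0$ has level $j$ if $y'=0$, and lower level otherwise. If $j\ge2$, then $f(a)=t_c(0)\in B$. If $j=1$, then $\lambda_0\in\Lambda_0$ and $f(a)=(c'(0)+\gamma,c(0))$.

The points of $X\times I$ fall into four cases:

\medskip
\begin{tabular}{ll}
(\emph{case 0}) & $a$ is a regular point;\\
(\emph{case 1}) & $a$ is critical and $\lambda_0\notin\Lambda$;\\
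(\emph{case 2}) & $a$ is critical, $\lambda_0\in\Lambda$ and $f(a)\notin B$;\\
(\emph{case 3}) & $a$ is critical, $\lambda_0\in\Lambda$ and $f(a)\in B$.
\end{tabular}
\medskip

In case 3 we centre the target coordinates at $f(a)$. If $j<\infty$, we call $a$ \emph{flat} when $c+\gamma(a)s^j$ has order $>j$; this always holds for $j=1$.

We define strata in the following order: case 0 off $f^{-1}(B)$; case 0 on $f^{-1}(B)$; case 1; case 2; and case 3 by increasing level, with the flat points of each level after the others. Each point has a neighbourhood which meets only its own stratum and earlier ones.

\begin{prop}\label{local}
Near a critical point $a$, its stratum $S$ is a submanifold. Let $\pi$ be a smooth local retraction onto $S$.
\begin{enumerate}
\item There is a smooth vector field $\rd_\tau+w$ on $S$, tangent to $S$, such that for all $a'$ near $a$
$$\dist\big(w(\pi a'),\Sol(a')\big)\lesssim\dist(a',S).$$
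\item The set $L_a$ of limits of $dF_{\lambda_k}(a_k)$, for $a_k\to a$ and arbitrary covectors $\lambda_k$, is a linear space. Every vector in its annihilator $L_a^\perp$ is tangent to $S$, and extends to a smooth local vector field in $\ker df$.
\end{enumerate}
\end{prop}

\begin{proof}
Write $du$ for $d(u\circ f)$, which is nonzero at $a$. Fix a vector $\mathbf e$ with $du(\mathbf e)\ne0$, and define an analytic function $s(a')$ by $dF_{s}(\mathbf e)=0$. At a critical point it gives the critical covector. Let $\tilde S$ be its graph over $S$, and let $\delta$ be the distance from $(x,s,\tau)$ to $\tilde S$. In each case below, $\tilde S$ is given by coordinate equations, so $S$ is a submanifold.

We shall find a smooth vector $V(x,s,\tau)$ with
\begin{equation}\label{key}
H_s=dF_s(V)+O(\delta N).
\end{equation}
Let $y$ denote all the coordinates in (\ref{model}). Define vectors $U,U_1$ by $dy(U)=\dot y$ and $dy(U_1)=\rd_sy$. The quantity $N$ is comparable to $\sum|e_iy_i'|+|s|^j$, where $s^\infty=0$. By (\ref{log}),
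\begin{equation}\label{two}
\dot F_s=\dot c+dF_s(U)+O(|y'|N),\qquad E_{c+\gamma s^j}(f(x),s)\lesssim(|y'|+|s|)N.
\end{equation}
In the second estimate $\gamma$ is treated as a constant.

\smallskip\noindent
{\bf Case 1}: Here $\tilde S=\{y'=0\}$, and $\delta$ and $N$ are comparable to $|y'|$. By (\ref{AP}) and Lemma \ref{tangent}(3), we can take $V=\theta U_1-U$. The vector $\rd_\tau-\theta\rd_s+V$ is tangent to $\tilde S$.

\smallskip\noindent
{\bf Case 2}: Here $j=1$, $\tilde S=\{y'=0,\ s=0\}$, and $\delta$ is comparable to $N$. Translating $q$ and $\gamma$, we make $c=0$. Then $u=\gamma+O(N)$ and $q=F_s-su=O(N^2)$. The field $\xi$ is smooth and tangent to $q=0$. So $\Xi=\eta s+O(N^2)$ with $\eta=\xi_u(\gamma,0)$. Take $V=\eta\rd_\gamma-U$.

\smallskip\noindent
{\bf Case 3}: If $a$ is not flat, then $\tilde S=\{y'=0,\ s=0\}$. For $j=\infty$, use (\ref{two}) and Lemma \ref{tangent}(1), and take $V=-U$. For $j<\infty$, use Lemma \ref{tangent}(2) and $|s|^{j+1}\lesssim\delta N$, and take $V=\eta\rd_\gamma-U$.

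If $a$ is flat, then $\ord c\ge j$ for all $\tau$, and we absorb $c$ into $s^j\gamma$. Now $\tilde S=\{y'=0,\ \gamma=0,\ s=0\}$, and (\ref{two}) gives $E_0\lesssim\delta N$. Use Lemma \ref{tangent}(1) with $c=0$, and take $V=-U$.

\smallskip
This proves (\ref{key}). Let $w$ be the restriction of $V$ to $\tilde S\cong S$. In each case $\rd_\tau+w$ is tangent to $S$.

Take a point of $S$, with critical covector $\lambda_{s_0}$. There (\ref{key}) gives $H_{s_0}=0$, so $H_s=(s-s_0)h_u$ and $dF_s=(s-s_0)du$. Letting $s\to s_0$ in (\ref{key}), we get $h_u=du(w)$ on $S$. Now let $r=\dist(a',S)$, $s=s(a')$ and $w=w(\pi a')$. At $a'$ we have
$$H_s-dF_s(w)=O(rN),\qquad h_u-du(w)=O(r).$$
For the second estimate we use that $\xi$ is smooth if $S$ lies off $f^{-1}(B)$, and (\ref{xi}) if $S\subset f^{-1}(B)$. A correction of $w$ of size $O(r)$ removes the first error. A further correction of size $O(r)$ along $\mathbf e$ removes the second, and does not affect the first. This proves (1).

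For (2), let $L$ be the span of the $dy_i'$ and $d\gamma$ at $a$. Since
$$dF_s=2\sum e_iy_i'\,dy_i'+s^jd\gamma,$$
all limits with $[\lambda_k]\to\lambda_0$ lie in $L$. One of them is $du=s^{-1}dF_s(a)$. Any other limit is a multiple of $du$, since a subsequence of the $\lambda_k$ is then bounded. Thus $L_a\subset L$.

Conversely, choose $y'$ with $e_iy_i'=s^k\kappa_i$, where the $\kappa_i$ are arbitrary constants and $k=j$ (or $k$ is large, if $j=\infty$). As $s\to0$, we have $y'\to0$, and $s^{-k}dF_s$ tends to $2\sum\kappa_i\,dy_i'+d\gamma$, without the last term if $j=\infty$. As $L_a$ is a closed cone, $L_a=L$.

So $L_a^\perp$ is spanned by the vectors $\rd/\rd y_i''$, which are tangent to $S$. Evaluate these fields at $s=s(a')$, and subtract multiples of $\mathbf e$ so that $du$ annihilates them. The resulting fields lie in $\ker df$. They are unchanged at $a$, because $du\in L_a$.
\end{proof}

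\subsection{Proof of Theorem \ref{finite}}
Following J.-L.~Verdier \cite{Verdier}, call a local solution $v$ of (\ref{lift}) \emph{rugose} if every point of every stratum $S$ has a neighbourhood in which
$$|v(a')-v(a)|\lesssim|a'-a|\qquad(a\in S,\ a'\text{ arbitrary}).$$
Rugose solutions are continuous, and they can be glued by smooth partitions of unity.

Let $v$ be a rugose solution near $a$, and let $w_0$ be a vector with
$$\limsup_{a'\to a}\dist(w_0,\Sol(a'))\le\varepsilon.$$
Then $|\ell(v(a)-w_0)|\le\varepsilon|\ell|$ for all $\ell\in L_a$. So $v(a)-w_0$ is within $\varepsilon$ of $L_a^\perp$. Proposition \ref{local}(2), which is obvious at regular points, gives the following.
\begin{itemize}
\item[$(*)$] After adding to $v$ a smooth field in $\ker df$, we have $|v(a)-w_0|\le\varepsilon$.
\end{itemize}
Taking $w_0=w(a)$ and $\varepsilon=0$, we also see that $\rd_\tau+v$ is tangent to the critical strata. It is tangent to the regular strata, because $\rd_\tau+\xi$ is tangent to $B$.

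We show by induction on the strata that rugose solutions exist near every point. At a regular point, take the solution of least norm; it is rugose by (\ref{xi}). Let $a$ be critical, with $S$, $\pi$ and $w$ as in Proposition \ref{local}. By induction, Proposition \ref{local}(1) and $(*)$, every point near $a$ and outside $S$ has a neighbourhood with a rugose solution satisfying
$$|v(a')-w(\pi a')|\le C\dist(a',S),$$
where $C$ is independent of the point. Glue these solutions on the complement of $S$, and put $v=w$ on $S$. The inequality is preserved, so $v$ is a rugose solution near $a$.

By $(*)$ and (\ref{size}), the local solutions can be chosen with $|v|\lesssim\rho$. Gluing them gives a rugose solution on $X\times I$ such that $|v|\lesssim\rho$ over every compact subset of the target.

The field $\rd_\tau+v$ is locally Lipschitz on each stratum and tangent to it. So through each point there is a local integral curve inside its stratum. By rugosity and Gronwall's inequality, it is the only integral curve through that point. A continuous field with unique integral curves has a continuous flow.

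By (\ref{lift}), $f$ maps these curves to integral curves of $\rd_\tau+\xi$, which remain in compact sets. The bound $|v|\lesssim\rho$ therefore shows that they are defined on all of $I$. In the homogeneous case it also shows that the flow extends continuously by fixing the origin. The two flows give a topological equivalence between the maps at $\tau=0$ and $\tau=1$. Thus the type is locally constant on $T$, and the theorem follows from \S\ref{generic}. \qed

\end{document}
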